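# Globally Optimal Incentives with Spillovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal pays the members of a team according to the outcome of their joint project. Dasaratha, Golub, and Shah showed that optimal pay satisfies a local balance condition. We study the global problem and find a sharp threshold. Suppose production is a sum of arbitrary complementary tasks and relative risk aversion is at least $R<1$. If returns to scale, measured in effort costs, are at most $1/(2-R)$, then balance is sufficient for cost minimization, and under standard conditions on outcomes the problem is a convex program. Above the threshold, balanced contracts can be arbitrarily wasteful and the problem is NP-hard. The linear-quadratic network model lies above the threshold. For that model, with risk-neutral agents, any weighted network, and any standalone productivities, we prove that some optimal contract pays only a clique. We also obtain pay formulas on all unweighted networks and an approximation scheme on all weighted ones.

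## 1. Introduction

A firm that rewards a team for a shared result must decide who takes part in the bonus scheme and how large each stake should be. The decisions are linked, because a worker who is paid more works harder and so changes what his colleagues gain from their own effort. Dasaratha, Golub, and Shah (2024), henceforth DGS, analyze this problem for a general production function. They prove that an optimal contract is *balanced*: productivity times centrality times responsiveness is the same for everyone who is paid.

Balance rules out small improvements only. To see what it leaves open, consider two pairs of workers, with complementarities inside each pair and none across. A contract that pays only the first pair can be balanced. So can one that pays only the second pair, and one that pays all four. Spillovers create increasing returns to incentive pay, so these contracts may differ greatly in cost. DGS solve several parametric cases. For their leading model, the linear-quadratic network, they leave two questions open: how pay is determined when both the network and standalone productivities are arbitrary, and which agents are paid at all.

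This paper makes two contributions. The first is to determine when balance solves the principal's problem. Theorem 1 gives a nonparametric condition under which every balanced contract is a globally cheapest way to obtain the performance it induces. It allows any number of outcomes and heterogeneous utilities and costs, and it requires neither separability nor homogeneity of production. It is also quantitative: a contract within ten percent of balance wastes at most ten percent of its wage bill.

When production is a sum of tasks, the condition is a bound on returns to scale. The bound is $1/2$ for risk-neutral agents and rises toward $1$ with risk aversion. Theorem 2 shows that it cannot be relaxed by any amount.

The second contribution addresses the two open questions on networks. With risk-neutral agents, any two members of an optimal team are directly linked or are clones of each other (Theorem 3). The principal therefore loses nothing by paying only a clique. If the network is a tree, however large, two people suffice. The result leads to formulas for membership and pay on arbitrary unweighted networks (Proposition 2). On weighted networks, a bounded number of equal blocks of equity is nearly optimal, whatever the size of the organization (Proposition 3).

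### Related literature

The model descends from Holmström (1982), and the network technology from Ballester, Calvó-Armengol, and Zenou (2006). We minimize cost before choosing performance, as in Grossman and Hart (1983), and justify the agents' first-order conditions as in Rogerson (1985) and DGS.

The closest precedent for Theorem 1 is Zuo (2024). He obtains a convex reformulation for risk-neutral agents, linear contracts, and strongly separable production, and asks for milder assumptions. Our change of variables adapts a known device: a polynomial with nonnegative coefficients becomes concave after a power substitution (Baratchart, Berthod, and Pottier, 1998; see also Objois and Vladu, 2025). Here the constraints on equilibrium behavior must be made convex too, and this moves the threshold. Square roots of costs also play a central role in the binary-action analysis of Dütting, Ezra, Feldman, and Kesselheim (2023).

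The closest precedent for Theorem 3 is Dasaratha, Golub, and Shah (2023), which assumes equal standalone productivities. They show that optimal teams have diameter at most two, and that a maximum clique is optimal in an unweighted network. In that case marginal productivities are equalized and the problem reduces to a quadratic program of the kind studied by Motzkin and Straus (1965). With unequal productivities this reduction fails and a different argument is needed. Claveria-Mayol, Milán, and Oviedo-Dávila (2024) obtain closed forms when peer effects enter through costs, and note that the general problem with spillovers in production remains unsolved.

For binary actions, see Deo-Campo Vuong, Dughmi, Patel, and Prasad (2024) on complements and Feldman, Schlesinger, and Shani (2026) on substitutes. Proposition 3 uses a standard sampling argument, in the spirit of the grid approximations of Bomze and de Klerk (2002).

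## 2. Model

We use the model of DGS. Agents $i=1,\dots,n$ choose efforts $a_i\ge0$, which produce performance $y=Y(a)$. The function $Y$ is continuous and nondecreasing, with $Y(0)=0$, and is differentiable in $a_i$ whenever $a_i>0$. Where all efforts are positive, it is twice continuously differentiable with positive partial derivatives.

An outcome $s$ from a finite set occurs with probability $P_s(y)$ and gives the principal revenue $V_s$. Each $P_s$ is continuous, and is positive and differentiable for $y>0$. A contract specifies payments $\tau_i(s)\ge0$. Agent $i$ maximizes
$$\sum_s P_s(Y(a))\,u_i(\tau_i(s))-C_i(a_i).$$
The utility $u_i$ is continuous, strictly increasing, concave, and differentiable on $(0,\infty)$, with $u_i(0)=0$. The cost $C_i$ is continuous with $C_i(0)=0$, and has continuous positive first and second derivatives on $(0,\infty)$. Agents play the pure Nash equilibrium that the principal prefers.

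### 2.1. Cheapest contracts

A pair $(\tau,a)$ *implements* $y>0$ if $a$ is an equilibrium under $\tau$ and $Y(a)=y$. Its *wage bill* is
$$W(\tau,y)=\sum_{i,s}P_s(y)\tau_i(s).$$
Let $W^*(y)$ be the infimum of the wage bill over such pairs, and call a pair *cheapest* if it attains the infimum. Every optimal contract is cheapest for the performance it induces. Given $W^*$, the principal has only to maximize $\sum_sV_sP_s(y)-W^*(y)$ over the scalar $y$.

An agent who works, meaning $a_i>0$, satisfies
$$C_i'(a_i)=\theta_i\,\partial_iY(a),\qquad\text{where }\ \theta_i=\sum_sP_s'(y)\,u_i(\tau_i(s)).\tag{1}$$
When we need (1) to be sufficient as well, we impose Rogerson's conditions.

**Assumption 1.** There are at least two outcomes, ordered so that $P_s'/P_s$ is strictly increasing in $s$ and each $\sum_{r\le s}P_r$ is convex in $y$.

**Fact 1.** *Suppose Assumption 1 holds and $Y$ is concave in each agent's own cost $C_i(a_i)$. If payments are nondecreasing in $s$, agents who work satisfy (1), and the others are paid nothing, then $a$ is an equilibrium.*

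### 2.2. Success-or-failure environments

In these environments there are two outcomes, with revenues $1$ and $0$. The probability of success $P(y)$ is concave with $P'>0$, so Assumption 1 holds. Incentives depend only on the utility difference between the outcomes, so a cheapest contract pays nothing after failure. We write $\tau_i$ for the bonus after success.

## 3. When Balance Is Enough

### 3.1. Key objects

Fix a pair that implements $y$ and in which all agents work. Let $\alpha=\nabla Y(a)$ be the vector of *productivities*. Let $G$ be the Hessian of $Y$, and set $H=\operatorname{diag}(C_i''(a_i))$ and $U=\operatorname{diag}(\theta_i)$. The *centralities* of DGS are
$$c^\top=\alpha^\top(I-H^{-1}UG)^{-1}.$$
For each outcome in $\mathcal S_+=\{s:P_s'(y)>0\}$, define
$$\lambda_{is}=\alpha_i\,c_i\,\frac{u_i'(\tau_i(s))}{C_i''(a_i)}\,\frac{P_s'(y)}{P_s(y)}.$$
This is the return to an expected dollar paid to agent $i$ in outcome $s$. It may be infinite when $\tau_i(s)=0$. The pair is *balanced* if nothing is paid outside $\mathcal S_+$ and $\lambda_{is}$ attains its maximum over all $(i,s)$ wherever $\tau_i(s)>0$. This is the balance condition of DGS together with complementary slackness.

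Next, choose $\gamma_i\in(0,1]$ such that $u_i^{1/\gamma_i}$ is concave. The choice $\gamma_i=1$ is always allowed. If relative risk aversion is everywhere at least $R<1$, we may take $\gamma_i=1-R$. (In that case $u_i'(\tau)\tau^{1-\gamma_i}$ is nonincreasing, so $\tau u_i'\le\gamma_iu_i$, and differentiating $u_i^{1/\gamma_i}$ twice gives the claim.) Define
$$x_i=C_i(a_i)^{1/(1+\gamma_i)},\qquad m_i=\frac{C_i(a_i)}{C_i'(a_i)}\,\partial_iY(a),$$
with $m_i=0$ when $a_i=0$. We use $x$ as a new measure of effort and write $Y(x)$ and $m_i(x)$. The *contribution* $m_i$ is the derivative of performance in the logarithm of $i$'s cost.

**Definition.** The team is *regular* if each $m_i$ is a continuous concave function of $x\in\mathbb R^n_{\ge0}$.

**Example 1.** A *task technology* has the form
$$Y=\sum_\ell w_\ell\prod_iC_i(a_i)^{\nu_{\ell i}},\qquad w_\ell>0,\quad\nu_{\ell i}\ge0,$$
where every task involves some agent and every agent is in some task. Task $\ell$ has *returns to scale* $\delta_\ell=\sum_i\nu_{\ell i}$. The contribution $m_i$ is the same sum with weights $w_\ell\nu_{\ell i}$. A monomial is concave when its nonnegative exponents sum to at most one, so the team is regular if
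$$\sum_i(1+\gamma_i)\,\nu_{\ell i}\le1\quad\text{for every task }\ell.\tag{2}$$
With a common $\gamma=1-R$, this reads $\delta_\ell\le1/(2-R)$. With costs $a_i^p/p$, it covers every polynomial with nonnegative coefficients and degree at most $p/(1+\gamma)$.

Regularity is preserved under sums. It also holds for a CES term $Z^\kappa$ with $Z=(\sum_iw_ix_i^\rho)^{1/\rho}$ and $0<\rho\le\kappa\le1$, since then $m_i$ is a multiple of $x_i^\rho Z^{\kappa-\rho}$.

### 3.2. Global optimality

Let $\theta_i^+(\tau_i)=\sum_{s\in\mathcal S_+}P_s'(y)u_i(\tau_i(s))$ and consider the program
$$\min_{x\ge0,\ \tau\ge0}W(\tau,y)\quad\text{s.t.}\quad Y(x)\ge y,\qquad x_i\le\big[\theta_i^+(\tau_i)\,m_i(x)\big]^{1/(1+\gamma_i)}\ \text{ for all }i.\tag{CP}$$

**Theorem 1.** *Suppose the team is regular, and fix $y>0$.*

*(a) Suppose $(\tau,a)$ implements $y$, all agents work, and nothing is paid outside $\mathcal S_+$. Then centralities are well defined and positive, and*
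$$W^*(y)\ \ge\ \frac{\bar\lambda}{\max_{i,s}\lambda_{is}}\;W(\tau,y),$$
*where $\bar\lambda$ is the average of the $\lambda_{is}$ weighted by $P_s(y)\tau_i(s)$. In particular, every balanced pair is cheapest.*

*(b) Program (CP) is convex. Under Assumption 1, its solutions are exactly the cheapest pairs, and a solution exists whenever $y$ can be implemented. A pair in which all agents work is then cheapest if and only if it is balanced.*

*(c) Suppose also that $Y$ is a task technology satisfying (2) strictly. Then all cheapest pairs have the same effort profile, and in each of them every agent works and is paid.*

Part (a) places no restriction on the outcome distribution and does not assume that equilibrium is unique. It lets a principal bound the gain from any reorganization of pay that preserves performance, using only derivatives at her current contract.

*Intuition for the proof:* Condition (1) can be written $x_i^{1+\gamma_i}=\theta_im_i$. If $u_i(\tau)=\tau^{\gamma_i}$ and there is a single bonus, then $x_i$ is proportional to $\tau_i^{\gamma_i/(1+\gamma_i)}m_i^{1/(1+\gamma_i)}$. So each agent acts like a constant-returns plant that turns money and his contribution into effort. When contributions are concave, these plants form a convex economy. Centralities supply its supporting prices, and an allocation supported by prices is globally efficient.

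In a standard case, the choice of $y$ is well behaved too.

**Corollary 1.** *Consider a regular team in a success-or-failure environment with $u_i(\tau)=\tau^\gamma$, $\gamma_i=\gamma$, and $P'$ log-concave. Then profit $P(y)-W^*(y)$ is log-concave on the interval where it is positive.*

### 3.3. The threshold is sharp

We first solve the problem for homogeneous task technologies, on either side of the threshold.

**Proposition 1.** *Consider a success-or-failure environment with $u_i(\tau)=\tau^\gamma$ and $\gamma_i=\gamma$. Suppose $Y$ is a task technology in which all $\nu_{\ell i}\le1$ and all tasks have returns $\delta$. Let $x^*$ maximize $Y(x)$ subject to $\sum_ix_i=1$, and let $\Lambda=Y(x^*)$. Then some cheapest contract pays in proportion to $x^*$, and*
$$W^*(y)=P(y)\,\big(\delta yP'(y)\big)^{-1/\gamma}\,(y/\Lambda)^{1/(\gamma\delta)}.\tag{3}$$

**Theorem 2.** *Fix $\gamma\in(0,1]$, a number $\delta$ with $1/(1+\gamma)<\delta<1$, a success probability $P$, and $y>0$. Among the teams in Proposition 1:*

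*(a) The ratio of the wage bill of a balanced pair to $W^*(y)$ is unbounded.*

*(b) For some constant $\varepsilon_0>0$, it is NP-hard to approximate $W^*(y)$ within a factor $1+\varepsilon_0/n^2$. This holds even if no task involves more than three agents.*

These teams have decreasing returns, so the cost minimization problem with observable effort is convex in costs. The difficulty comes entirely from moral hazard.

## 4. General Networks: Who Is Paid?

We now turn to the linear-quadratic model. The environment is success-or-failure, with $u_i(\tau)=\tau$, $C_i(a_i)=a_i^2/2$, and
$$Y(a)=k^\top a+\tfrac12a^\top Ga.$$
The standalone productivities $k_i>0$ are arbitrary, as is the symmetric nonnegative matrix $G$. A link is a task with returns to scale $1$, so the model lies above the threshold. It is NP-hard even with equal $k_i$, by the maximum-clique result of Dasaratha, Golub, and Shah (2023).

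### 4.1. Optimal teams are cliques

The *team* of a contract is the set of agents it pays. Two members $i$ and $j$ are *clones* if $k_i=k_j$ and $G_{il}=G_{jl}$ for every member $l$, including $l=i$ and $l=j$.

**Theorem 3.** *Fix $y>0$. Let $i\ne j$ belong to the team of a cheapest contract.*

*(a) Their productivities and centralities are comparable: $\alpha_i\le6\alpha_j$ and $c_i\le6c_j$.*

*(b) Either $G_{ij}^2>G_{ii}G_{jj}$, or $i$ and $j$ are clones.*

*Moreover, some cheapest contract has $G_{ij}^2>G_{ii}G_{jj}$ for all distinct members. Its team is a clique of the network.*

Thus, if the $k_i$ are distinct, every optimal team is a clique. If the network has no triangles, some optimal contract pays at most two agents. If $G$ is positive semidefinite, as in the rank-one specification of DGS, one agent suffices.

*Intuition for the proof:* Move pay between two unlinked members. The second derivative of performance has two terms that favor concentration. A third term, which reflects the difference in their productivities, could favor keeping both. To sign it, we use a global property of the optimum: no other allocation of the same budget can create explosive feedback. This bounds the strength of every subnetwork and gives (a). The constant in (a) is just small enough to bound the third term below by a square.

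The conclusion depends on complementarities being bilateral. For polynomial maximization on a simplex, the analogous property holds in every degree (Frankl and Rödl, 1984). For contracts it does not.

**Example 2.** Keep the same preferences, but let
$$Y=(a_4+a_5)a_1a_2a_3+40(a_1a_4+a_2a_5),\qquad y=10080.$$
Agents 4 and 5 share no task. By (1) and Fact 1, the least wage bill for a profile $a$ is $P(y)/P'(y)$ times $\sum_ia_i/\alpha_i$. At $a=(9,9,8,5,5)$, this sum is $18/920+8/810+10/1008<0.0394$.

Now suppose $a_5=0$. If $a_2a_3>0$, the sum is at least $2a_1a_4/y+2/(a_1a_4)\ge4/\sqrt y>0.0398$. If $a_2a_3=0$, it is at least $2a_1a_4/y=0.05$. The case $a_4=0$ is symmetric. So a cheapest contract must pay both agents.

### 4.2. Explicit pay

Take any graph, and give each agent a complementarity parameter $\beta_i>0$. Let $G_{ij}=\beta_i\beta_j$ if $i\ne j$ are adjacent, and $G_{ij}=0$ otherwise. Unweighted networks are the case $\beta_i\equiv1$.

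**Proposition 2.** *Take a cheapest contract whose team is a clique, and let $K$ be any maximal clique containing the team. There are constants $A,B,\lambda>0$ such that, with $w_i=k_i+A\beta_i$, an agent $i\in K$ is paid if and only if*
$$w_i(w_i+B\beta_i)>\lambda.$$
*In that case he receives*
$$\tau_i=\frac{r_i-1}{P'(y)\beta_i^2},$$
*where $r_i$ is the unique positive root of $\lambda r^3=w_i^2+B\beta_iw_i\,r$.*

The graph therefore matters only through the choice of $K$. Within $K$, membership and pay are explicit functions of an agent's own two traits and three common constants. In an unweighted network, the principal pays the members of $K$ whose standalone productivity exceeds a cutoff, and pays the more productive ones more.

### 4.3. Arbitrary weights

For general weights, exact optimization is hard but a simple contract is nearly optimal.

**Proposition 3.** *For each $\varepsilon\in(0,1)$ there is an integer $L=O(\varepsilon^{-2}\log(2/\varepsilon))$, depending only on $\varepsilon$, with the following property. Every $y>0$ can be implemented at a wage bill of at most $(1+\varepsilon)W^*(y)$ by dividing a bonus pool into $L$ equal blocks and assigning each block to an agent.*

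At an optimum $W^*(y)\le1$, so such a contract loses at most $\varepsilon$ of profit. It can be found by trying the $n^L$ assignments, with a one-dimensional search over the size of the pool for each.

## 5. Concluding Discussion

Strictly below the threshold, the principal pays everyone and can rely on local measurements to set pay. Above it she may face a combinatorial choice, and in the network model that choice is among cliques.

### 5.1. Scope of the threshold

Theorem 2 concerns a class of teams. Particular technologies above the threshold remain tractable, as the Cobb–Douglas and CES solutions of DGS show. Regularity also forces efforts to be complements, because a nonnegative concave function on the orthant is nondecreasing. Theorem 1 therefore says little about substitutes.

### 5.2. Risk aversion in networks

The network model with quadratic costs and risk-averse agents is covered by neither Theorem 1 nor Theorem 3. With an Inada condition everyone is paid, as DGS show, so the natural question is whether most of the pay goes to a tightly linked group. We have not settled this, nor do we know the best constant in Theorem 3(a).

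## References

Ballester, C., A. Calvó-Armengol, and Y. Zenou (2006): "Who's Who in Networks. Wanted: The Key Player," *Econometrica*, 74.

Baratchart, L., M. Berthod, and L. Pottier (1998): "Optimization of Positive Generalized Polynomials under $\ell^p$ Constraints," *Journal of Convex Analysis*, 5.

Bomze, I., and E. de Klerk (2002): "Solving Standard Quadratic Optimization Problems via Linear, Semidefinite and Copositive Programming," *Journal of Global Optimization*, 24.

Claveria-Mayol, M., P. Milán, and N. Oviedo-Dávila (2024): "Incentive Contracts and Peer Effects in the Workplace," arXiv:2406.11712, revised version.

Dasaratha, K., B. Golub, and A. Shah (2023): "Equity Pay in Networked Teams," arXiv:2308.14717.

Dasaratha, K., B. Golub, and A. Shah (2024): "Incentive Design with Spillovers," arXiv:2411.08026.

Deo-Campo Vuong, R., S. Dughmi, N. Patel, and A. Prasad (2024): "On Supermodular Contracts and Dense Subgraphs," *SODA*.

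Dütting, P., T. Ezra, M. Feldman, and T. Kesselheim (2023): "Multi-Agent Contracts," *STOC*.

Feldman, M., M. Schlesinger, and S. Shani (2026): "Settling the Complexity Landscape of Multi-Agent Contracts with Binary Actions," arXiv:2609.34665.

Frankl, P., and V. Rödl (1984): "Hypergraphs Do Not Jump," *Combinatorica*, 4.

Grossman, S., and O. Hart (1983): "An Analysis of the Principal-Agent Problem," *Econometrica*, 51.

Hoeffding, W. (1963): "Probability Inequalities for Sums of Bounded Random Variables," *Journal of the American Statistical Association*, 58.

Holmström, B. (1982): "Moral Hazard in Teams," *Bell Journal of Economics*, 13.

Karp, R. (1972): "Reducibility among Combinatorial Problems," in *Complexity of Computer Computations*.

Motzkin, T., and E. Straus (1965): "Maxima for Graphs and a New Proof of a Theorem of Turán," *Canadian Journal of Mathematics*, 17.

Objois, É., and A. Vladu (2025): "Approximating $q\to p$ Norms of Non-Negative Matrices in Nearly-Linear Time," arXiv:2503.19553.

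Rogerson, W. (1985): "The First-Order Approach to Principal-Agent Problems," *Econometrica*, 53.

Zuo, S. (2024): "Optimizing Contracts in Principal-Agent Team Production," arXiv:2405.20631.

## Appendix A. Omitted Proofs

### A.1. Proof of Fact 1

Under Assumption 1, each tail probability $\sum_{r>s}P_r(y)$ is nondecreasing and concave. With nondecreasing payments, expected utility from pay is a constant plus a nonnegative combination of these tails. Hence an agent's payoff is concave in his own cost $C_i(a_i)$, and (1) identifies a global maximum. An unpaid agent prefers zero effort. ∎

### A.2. Proof of Theorem 1

*Step 1: Convexity.* For strictly positive $x$, we have $x_i\,\partial Y/\partial x_i=(1+\gamma_i)m_i$. Therefore
$$Y(x)=\int_0^1\sum_i(1+\gamma_i)\,m_i(\sigma x)\,\frac{d\sigma}{\sigma}.$$
So $Y$ is concave in $x$, on the closed orthant by continuity.

Let $\phi_i(\tau_i)=\theta_i^+(\tau_i)^{1/\gamma_i}$. Up to a constant, this is a weighted power mean of order $\gamma_i\le1$ of the concave functions $u_i(\tau_i(s))^{1/\gamma_i}$. It is therefore concave. Define
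$$\Psi_i(x,\phi_i)=\phi_i^{\gamma_i/(1+\gamma_i)}\,m_i(x)^{1/(1+\gamma_i)}.$$
This is a geometric mean of nonnegative concave functions, so it is jointly concave, and it is nondecreasing in $\phi_i$. Hence
$$\mathcal K=\{(x,\tau)\ge0:\ x_i\le\Psi_i(x,\phi_i(\tau_i))\text{ for all }i\}$$
is closed and convex and contains the origin. Thus (CP) is convex.

Every pair implementing $y$ lies in $\mathcal K$. Indeed, (1) gives $x_i^{1+\gamma_i}=\theta_im_i\le\theta_i^+m_i$ for agents who work, and the constraint is trivial for the others.

*Step 2: Centralities as prices.* Take a pair as in (a). Then $\theta_i=\theta_i^+>0$ and $x=\Psi(x,\phi)$. Let $J=\partial\Psi/\partial x$ at this point.

Each $m_i$ is nonnegative and concave on the orthant. So it is nondecreasing and satisfies $x^\top\nabla m_i\le m_i$. It follows that $J\ge0$ and $(Jx)_i\le x_i/(1+\gamma_i)<x_i$. Thus $J$ has spectral radius below one, and
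$$\pi^\top:=\nabla_xY^\top(I-J)^{-1}$$
is strictly positive.

Near this point we have the identity
$$\log C_i'(a_i)-\log\big(\theta_i\,\partial_iY(a)\big)=(1+\gamma_i)\big(\log x_i-\log\Psi_i(x,\theta_i^{1/\gamma_i})\big).$$
Differentiating in $a$ shows that $H-UG$ equals $I-J$ multiplied on both sides by positive diagonal matrices. So $H-UG$ is invertible, and (1) defines $a$ locally as a differentiable function of $\theta$.

We compute the derivative of $Y$ along this solution in two ways. From (1), it is $\partial Y/\partial\theta_i=\alpha_ic_i/C_i''$. From $x=\Psi(x,\phi)$, it is $\partial Y/\partial\phi_i=\pi_i\,\partial\Psi_i/\partial\phi_i$. Hence
$$\frac{\alpha_ic_i}{C_i''}=\pi_i\,\frac{\partial\Psi_i}{\partial\phi_i}\,\frac{d\phi_i}{d\theta_i}>0.\tag{4}$$

*Step 3: Part (a).* The bound is trivial if some $\lambda_{is}$ is infinite, so assume that all are finite. Let $(\hat x,\hat\tau)$ implement $y$, and write $\hat\phi_i=\phi_i(\hat\tau_i)$. This pair lies in $\mathcal K$, so concavity of $\Psi$ gives
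$$\big[(I-J)(\hat x-x)\big]_i\le\frac{\partial\Psi_i}{\partial\phi_i}(\hat\phi_i-\phi_i).$$
Multiply by $\pi_i$ and sum. Using concavity of $Y$, then concavity of $\phi_i$ and (4), we get
$$0=Y(\hat x)-Y(x)\le\nabla_xY^\top(\hat x-x)\le\sum_i\sum_{s\in\mathcal S_+}P_s(y)\,\lambda_{is}\big(\hat\tau_i(s)-\tau_i(s)\big).$$
Therefore $(\max\lambda_{is})\,W(\hat\tau,y)\ge\bar\lambda\,W(\tau,y)$, as claimed.

*Step 4: Part (b).* Concavity of $Y$ and convexity of $\mathcal K$ give the following scaling property:

$(*)$ If $(x,\tau)\in\mathcal K$ and $Y(x)>y$, then multiplying $(x,\tau)$ by $y/Y(x)$ gives a feasible point of (CP).

Feasible points have a positive wage bill, since $\tau=0$ forces $x=0$. So $(*)$ implies that every solution has $Y(x)=y$.

A bound on the wage bill bounds $\tau$. It then bounds $x$, because the concave functions $m_i$ grow at most linearly. So (CP) has a solution whenever it is feasible.

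At a solution, $\tau_i$ minimizes $i$'s expected pay subject to the $i$th constraint alone. If $x_i=0$, then $\tau_i=0$. If $x_i>0$, then nothing is paid outside $\mathcal S_+$ and the constraint binds, which is (1).

Payments are also nondecreasing in $s$. Otherwise there are outcomes $s<s'$, both in $\mathcal S_+$, with $\tau_i(s)>\tau_i(s')$. By Assumption 1 and concavity of $u_i$, moving a little expected pay from $s$ to $s'$ would make the constraint slack at no cost.

Finally, $Y$ is concave and nondecreasing in $x_i$, and $x_i$ is concave in $C_i(a_i)$. So Fact 1 applies, and every solution implements $y$. Since every implementing pair is feasible, the solutions are exactly the cheapest pairs.

It remains to show that a solution in which all agents work is balanced. If it is not, then $\lambda_{is}>\lambda_{js'}$ for some indices with $\tau_j(s')>0$. Move a small amount of expected pay from $(j,s')$ to $(i,s)$, and let $x$ follow the local solution from Step 2. This gives a point of $\mathcal K$ with the same wage bill and $Y(x)>y$, contradicting $(*)$.

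*Step 5: Part (c).* Let $\hat\tau$ pay $1$ to everyone in every outcome, and let $\hat x=\sigma\mathbf 1$. Since $m_i(\sigma\mathbf 1)\ge\sigma m_i(\mathbf 1)$ for $\sigma\le1$, we have $(\hat x,\hat\tau)\in\mathcal K$ for small $\sigma>0$.

Suppose some agent does not work at a solution $(x,\tau)$. Mix the solution with $(\hat x,\hat\tau)$, putting weight $\eta$ on the latter. The wage bill rises by $O(\eta)$, and every task keeps at least a fraction $1-\eta$ of its value. A task containing the idle agent rises from zero to at least a positive constant times $\eta^D$, where $D<1$ is its degree in $x$. For small $\eta$, rescaling by $(*)$ then lowers the wage bill, a contradiction. So every agent works, and hence is paid.

On the positive orthant, each task is strictly concave in the variables it contains, so $Y$ is strictly concave. The midpoint of two solutions with different $x$ would be a solution with $Y>y$, which is impossible. ∎

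### A.3. Proof of Corollary 1

Here $\phi_i=P'(y)^{1/\gamma}\tau_i$. By Theorem 1(b), $W^*(y)=P(y)P'(y)^{-1/\gamma}\Theta(y)$, where
$$\Theta(y)=\min\Big\{\sum_i\phi_i:\ x\le\Psi(x,\phi),\ Y(x)\ge y\Big\}.$$
Both $\Theta$ and $(P')^{-1/\gamma}$ are nonnegative, nondecreasing, and convex, so their product is convex. Profit is therefore the product of the concave functions $P$ and $1-(P')^{-1/\gamma}\Theta$. ∎

### A.4. Proof of Proposition 1

At any pair implementing $y$, we have $x_i^{1+\gamma}\le P'(y)\tau_i^\gamma m_i$. Euler's identity gives $\sum_im_i=\delta y$. By Hölder's inequality,
$$\Big(\sum_ix_i\Big)^{1+\gamma}\le P'(y)\Big(\sum_i\tau_i\Big)^\gamma\delta y.$$
As $Y$ is homogeneous of degree $(1+\gamma)\delta$ in $x$, the left side is at least $(y/\Lambda)^{1/\delta}$. This gives (3) as a lower bound.

Now let $x$ be the multiple of $x^*$ with $Y(x)=y$. The derivatives $\partial Y/\partial x_i$ are equal on its support, so $m_i$ is proportional to $x_i$. The bonuses determined by (1) are then proportional to $x_i$ as well, and all the inequalities above are equalities. Fact 1 applies because $\nu_{\ell i}\le1$. ∎

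### A.5. Proof of Theorem 2

Let $D=(1+\gamma)\delta$, so that $1<D<2$.

*Part (a).* Take $Y=\sum_ix_i^D$, for which $\Lambda=1$. Equal efforts are implemented by equal bonuses. Centralities are well defined because the equations (1) decouple into $C_i(a_i)^{1-\delta}=\delta\theta_i$, and the pair is balanced by symmetry. By the calculation in A.4, its wage bill is (3) with $n^{1-D}$ in place of $\Lambda$. This is $n^{(D-1)/(\gamma\delta)}$ times the minimum.

*Part (b).* Take a graph with edge set $E$, no isolated vertices, and clique number $\omega\ge2$. Create an agent for each vertex, with effort $x_i$, and an agent for each edge, with effort $x_{ij}$. Let
$$Y=\sum_{ij\in E}x_{ij}^{2-D}(x_ix_j)^{D-1}.$$
Every task has degree $D$ in $x$, and so has returns $\delta$.

Suppose the edge agents' efforts sum to $z$. By Hölder's inequality, the largest possible value of $Y$ given the vertex efforts is $z^{2-D}(\sum_{ij\in E}x_ix_j)^{D-1}$. The Motzkin–Straus theorem states that the maximum of $\sum_{ij\in E}x_ix_j$ on the unit simplex is $(1-1/\omega)/2$. So $\Lambda$ equals $(1-1/\omega)^{D-1}$ times a constant depending only on $D$.

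By (3), $W^*(y)$ is a constant independent of the graph times
$$(1-1/\omega)^{-(D-1)/(\gamma\delta)}.$$
Consecutive values of $1-1/\omega$ have ratio $\omega^2/(\omega^2-1)>1+n^{-2}$. For small enough $\varepsilon_0$, an approximation within $1+\varepsilon_0/n^2$ therefore determines $\omega$. Computing $\omega$ is NP-hard (Karp, 1972). ∎

### A.6. Proof of Theorem 3

Write $t=P'(y)\tau$ and $T=\operatorname{diag}(t)$, and let $\mathbf 1_i$ be the $i$th unit vector. Call $t\ge0$ *subcritical* if $TG$ has spectral radius below one. For such $t$, let $a(t)=(I-TG)^{-1}Tk$ and
$$F(t)=Y(a(t))=\sum_{r\ge0}\Big(1+\frac r2\Big)\,k^\top T(GT)^rk.$$

**Lemma 1.** *The bonuses $\tau$ implement $y$ if and only if $t$ is subcritical and $F(t)=y$. If $t$ is not subcritical, or if $F(t)>y$, then $\sigma\tau$ implements $y$ for some $\sigma<1$. A cheapest contract exists.*

*Proof.* Performance is concave in each $a_i^2/2$, and paid agents must work because $k_i>0$. By Fact 1, a profile with performance $y$ is an equilibrium if and only if $a=T\alpha$, where $\alpha=k+Ga$. In that case $GT\alpha=\alpha-k<\alpha$, so $t$ is subcritical.

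The function $\sigma\mapsto F(\sigma t)$ increases continuously from zero. If $TG$ has positive spectral radius, it diverges as $\sigma t$ approaches criticality. This is because $T^{1/2}k$ has positive inner product with a nonnegative Perron vector of $T^{1/2}GT^{1/2}$. The second claim follows.

Finally, the wage bill is proportional to $\sum_ia_i/\alpha_i$, which is continuous on the compact set $\{a\ge0:Y(a)=y\}$. ∎

**Lemma 2.** *Let $t$ be subcritical. Set $c=(I-GT)^{-1}\alpha$ and $M=G(I-TG)^{-1}$. Given a direction $d$, let $v_l=d_l\alpha_l$ and $\tilde v_l=d_lc_l$. The first two derivatives of $F$ in direction $d$ are*
$$F'=\sum_ld_l\alpha_lc_l,\qquad F''=v^\top Mv+(Mv)^\top T(Mv)+2\,\tilde v^\top Mv.$$

*Proof.* Differentiating $a=T\alpha$ gives $a'=(I-TG)^{-1}v=v+TMv$ and $\alpha'=Ga'=Mv$. Differentiating again gives $a''=2(I-TG)^{-1}\operatorname{diag}(d)Mv$. Substitute these into $F'=\alpha^\top a'$ and $F''=\alpha'^\top a'+\alpha^\top a''$. ∎

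*Step 1: Normalization.* Fix a cheapest contract. By Lemma 1, every $\hat t$ with $\sum_l\hat t_l\le\sum_lt_l$ is subcritical and has $F(\hat t)\le F(t)$. By Lemma 2, the product $\alpha_lc_l$ is constant on the team.

Discard all agents outside the team. Dividing $t$ and multiplying $G$ by the same number leaves $\alpha$ and $c$ unchanged and rescales $F$. Rescaling $k$ rescales both $\alpha$ and $c$. We may therefore assume
$$\sum_lt_l=1,\qquad\alpha_lc_l=1\ \text{ for all }l.$$
Since $c\ge\alpha$, we have $\alpha_l\le1\le c_l$. Write $\mathbb E$ for the average over agents with weights $t$.

For $z$ in the unit simplex, let $Z=\operatorname{diag}(z)$. The Rayleigh quotient of $Z^{1/2}GZ^{1/2}$ at $(\sqrt{z_l})_l$ is $z^\top Gz$. Since $z$ is subcritical, this is below one. Hence
$$z^\top Gz\le\Big(\sum_lz_l\Big)^2\qquad\text{for all }z\ge0.\tag{5}$$
Applying (5) to $z+(\sum_lz_l)\mathbf 1_i$ gives
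$$(Gz)_i\le2\sum_lz_l\qquad\text{for all }z\ge0.\tag{6}$$

*Step 2: Part (a).* We must show that $\alpha_{\max}c_{\max}\le6$. This is immediate if $c_{\max}\le6$, so suppose $c_{\max}>6$.

Let $b=Tc$ and $\mu=\mathbb Ec$. Then $Gb=c-\alpha$ and $b^\top Gb=\mathbb Ec^2-1$. Applying (5) to $b$ gives $\operatorname{Var}c\le1$. Applying it to $b+\mathbf 1_i$ gives $c_i-1/c_i\le\mu+1$. Consequently
$$\mu>\tfrac{29}6,\qquad c_{\max}<\mu+\tfrac76<\tfrac{36}{29}\,\mu.$$
Next, average the identity
$$\frac1{c_l^2}=\frac1{\mu^2}-\frac{2(c_l-\mu)}{\mu^3}+\frac{(c_l-\mu)^2}{\mu^3}\cdot\frac{\mu+2c_l}{c_l^2}.$$
The last factor is at most $\mu+2$, because $c_l\ge1$. So
$$\mathbb E\alpha^2\le\frac{2+2/\mu}{\mu^2}<\frac{70}{29\,\mu^2}.$$

Giving the whole budget to agent $i$ is no improvement, so
$$k_i^2\le F(\mathbf 1_i)\le F(t)\le a^\top\alpha=\mathbb E\alpha^2.$$
By (6), $(Ga)_i\le2\,\mathbb E\alpha$. Thus $\alpha_{\max}\le3\sqrt{\mathbb E\alpha^2}$, and
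$$(\alpha_{\max}c_{\max})^2<9\cdot\frac{70}{29}\cdot\Big(\frac{36}{29}\Big)^2<34<36.$$

*Step 3: A decomposition of $M$.* The matrix $N=(T^{-1}-G)^{-1}$ is positive definite, and $M=G+GNG$. We have $b=N\alpha$ and $\alpha^\top b=1$. By the Cauchy–Schwarz inequality, $N-bb^\top$ is positive semidefinite. With $h=Gb=c-\alpha$, we can write
$$M=hh^\top+Q,\qquad Q=G+G(N-bb^\top)G.$$

We claim that $Q_{ii}\le4$ for every $i$. Let $g=G\mathbf 1_i$ and $z=(N-bb^\top)g$. Then $\alpha^\top z=0$ and $z^\top N^{-1}z=z^\top g$. Therefore
$$Q_{ii}=G_{ii}+2z^\top g-z^\top N^{-1}z=(z+\mathbf 1_i)^\top G(z+\mathbf 1_i)-\sum_l\frac{z_l^2}{t_l}.$$
Write $z=z^+-z^-$ for the positive and negative parts, and let $p$ and $q$ be the sums of their entries. Since $G\ge0$, we may drop the cross terms and apply (5) to $z^++\mathbf 1_i$ and to $z^-$. This bounds the first term by $(p+1)^2+q^2$. By Cauchy–Schwarz, $\sum_lz_l^2/t_l\ge(p+q)^2$.

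Finally, $\alpha^\top z^+=\alpha^\top z^-$, so part (a) gives $q\ge p/6$. Hence
$$Q_{ii}\le1+2p-2pq\le1+2p-p^2/3\le4.$$

*Step 4: Part (b).* Suppose $G_{ij}^2\le G_{ii}G_{jj}$. Then $G$, and hence $Q$, is positive semidefinite on the span of $\mathbf 1_i$ and $\mathbf 1_j$. Let $\|\cdot\|$ be the seminorm that $Q$ defines on this span.

Take $d=\mathbf 1_i-\mathbf 1_j$ in Lemma 2, so that $v=\alpha_i\mathbf 1_i-\alpha_j\mathbf 1_j$ and $\tilde v=c_i\mathbf 1_i-c_j\mathbf 1_j$. Set
$$\bar v=\alpha_i\mathbf 1_i+\alpha_j\mathbf 1_j,\qquad\Delta=\alpha_j^2-\alpha_i^2,\qquad\chi=\alpha_i^2+\alpha_j^2,\qquad\xi=c_i^2c_j^2.$$
Using $\alpha_lc_l=1$, we compute
$$h^\top v=\Delta,\qquad h^\top\tilde v=\xi\Delta,\qquad\tilde v=\frac\xi2(\chi v+\Delta\bar v).$$
By Step 3, $\|\bar v\|\le2(\alpha_i+\alpha_j)\le\sqrt{8\chi}$. Therefore
$$\tilde v^\top Mv\ \ge\ \xi\Big(\Delta^2+\frac\chi2\|v\|^2-\sqrt{2\chi}\,|\Delta|\,\|v\|\Big)=\xi\Big(|\Delta|-\sqrt{\chi/2}\,\|v\|\Big)^2\ \ge\ 0.$$
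Also $v^\top Mv=\Delta^2+\|v\|^2\ge0$.

Both $i$ and $j$ are paid, so optimality requires $F''\le0$. Lemma 2 now forces $Mv=0$. Hence $Gv=(I-GT)Mv=0$, and $\Delta=b^\top Gv=0$. So $\alpha_i=\alpha_j$, and then $Gv=0$ says that columns $i$ and $j$ of $G$ coincide on the team. Since $k=\alpha-Ga$, we also have $k_i=k_j$. The two agents are clones.

*Step 5: Removing clones.* If $i$ and $j$ are clones, give all of $j$'s effort to $i$. This leaves $Y$, every member's productivity, and $\sum_la_l/\alpha_l$ unchanged. We obtain a cheapest contract with a smaller team. Repeating the operation until no clones remain proves the last claim. ∎

### A.7. Proof of Proposition 2

Use the notation of A.6, without normalizing or discarding agents. Since $t$ maximizes $F$ given $\sum_lt_l$, there is $\lambda>0$ such that $\alpha_ic_i\le\lambda$ for all $i$, with equality when $t_i>0$.

Let $A=\sum_l\beta_la_l$, $B=\sum_l\beta_lt_lc_l$, and $r_i=1+\beta_i^2t_i$. An agent $i\in K$ is linked to every other paid agent, so
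$$\alpha_i=k_i+\beta_i(A-\beta_it_i\alpha_i),\qquad c_i=\alpha_i+\beta_i(B-\beta_it_ic_i).$$
Thus $\alpha_i=w_i/r_i$ and $c_i=(\alpha_i+B\beta_i)/r_i$, and
$$\alpha_ic_i=\frac{w_i^2}{r_i^3}+\frac{B\beta_iw_i}{r_i^2}.$$
The right side is strictly decreasing in $r_i$. So $r_i>1$ exactly when its value at $r_i=1$ exceeds $\lambda$, and in that case $r_i$ solves the stated cubic. ∎

### A.8. Proof of Proposition 3

Take a cheapest contract, restrict to its team, and normalize so that $\sum_lt_l=1$ and $\alpha_{\max}=1$. Theorem 3(a) gives $\alpha_l\ge1/6$, and (6) gives $G_{il}\le2$. In these units,
$$y=\tfrac12\,\mathbb E[\alpha(k+\alpha)]\ge\tfrac1{72}.$$

Fix $\eta\in(0,1/144)$ and $L\ge1/\eta$. Draw $L$ agents independently from $t$, and let $\hat t$ be their empirical distribution. Put $\hat a=\hat T\alpha$ and $\hat\alpha=k+G\hat a$.

We use Hoeffding's (1963) inequality: the average of $r$ independent variables in $[0,\beta]$ falls more than $\eta$ below its mean with probability at most $e^{-2r\eta^2/\beta^2}$. Conditional on one draw being agent $i$, each other draw $l$ gives a term $G_{il}\alpha_l\in[0,2]$ with mean $\alpha_i-k_i\le1$. Also $\frac12\alpha_l(k_l+\alpha_l)\in[0,1]$. So, except with probability at most $(L+1)e^{-(L-1)\eta^2/2}$,
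$$\hat\alpha_i\ge\alpha_i-2\eta\ \text{ for every drawn }i,\qquad\tfrac12\sum_l\hat t_l\alpha_l(k_l+\alpha_l)\ge y-\eta.$$
This probability is below one for some $L=O(\eta^{-2}\log(1/\eta))$. Fix a sample satisfying both conditions. Then $\hat\alpha_i\ge(1-12\eta)\alpha_i$ for every drawn $i$, and
$$Y(\hat a)=\tfrac12\sum_l\hat t_l\alpha_l(k_l+\hat\alpha_l)\ge y-2\eta\ge(1-144\eta)\,y.$$

Let $\sigma=1/(1-144\eta)$. Then $Y(\sigma\hat a)\ge y$ and $\sigma\hat a\le\sigma^2\hat T(k+G\sigma\hat a)$. If $\sigma^2\hat t$ is subcritical, the last inequality gives $a(\sigma^2\hat t)\ge\sigma\hat a$, so $F(\sigma^2\hat t)\ge y$. Whether or not it is subcritical, Lemma 1 shows that a multiple of $\hat t$ no larger than $\sigma^2\hat t$ implements $y$. This contract consists of $L$ equal blocks and costs at most $\sigma^2W^*(y)$. Choosing $\eta$ so that $\sigma^2=1+\varepsilon$ completes the proof. ∎
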